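\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tA}{\widetilde A}

\title{Sharp asymptotics for online monotone array completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Independent $\mathrm{Unif}[0,1]$ samples arrive one at a time. Each is either thrown away or written permanently into a free cell of an array of length $n$, whose entries must stay sorted. Jain, King and Mizgerd proved that the least expected number of samples needed to fill the array is $v_n=(\frac12+o(1))n\log n$. We show that
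\[
v_n=\frac12 n\log n+c_\star n-\Theta\left(\frac{n}{(\log n)^{2/3}}\right),
\]
where the constant $c_\star>0$ is determined by an explicit recursion.

We also show that the completion time of every strategy that is optimal up to $o(n)$ has Gumbel fluctuations, and that such a strategy asymptotically maximizes the probability of meeting every deadline.
\end{abstract}

\maketitle

\section{Introduction}

Jain, King and Mizgerd \cite{JKM} introduced the following game. A player holds an empty array with $n$ cells and is shown independent $\mathrm{Unif}[0,1]$ samples in turn. Each sample must at once be discarded or written into an empty cell. Entries are never moved or erased, and they must at all times be non-decreasing from left to right. For a possibly randomized adaptive strategy $S$, let $\tau_S$ be the number of samples seen when the array becomes full, and let
\[
v_n:=\inf_S\E\tau_S.
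\]
The main theorem of \cite{JKM} is that $v_n=(\frac12+o(1))n\log n$. Quantitatively, its proof gives
\[
-O(n\log\log n)\le v_n-\tfrac12n\log n\le O\bigl(n\sqrt{\log n}\,\log\log n\bigr),
\]
which leaves open both the order and the sign of the second term. We determine the second term exactly, together with the order and the sign of the third.

The answer is expressed through a recursion. Let $A_2=1$, and for $k\ge3$ let $A_k$ be the positive solution of
\begin{equation}\label{eq:rec}
\sum_{j=2}^{k-2}\int_\R\left(1-\frac{A_je^{-2y/j}+A_{k-j}e^{2y/(k-j)}}{A_k}\right)_+dy
=(k-1)\left(1-\log\frac{A_k}{A_{k-1}}\right).
\end{equation}
There is exactly one solution. Indeed, the left side is continuous, nonnegative and non-decreasing in $A_k$, while the right side decreases strictly from $+\infty$ to $-\infty$. For example, $A_3=e$.

\begin{theorem}\label{thm:main}
The limit $d:=\lim_{k\to\infty}\log(A_k/k)$ exists and is finite. Let $c_\star:=(d+\gamma)/2$, where $\gamma$ is Euler's constant. Then
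\[
v_n=\frac12n\log n+c_\star n-\Theta\left(\frac n{(\log n)^{2/3}}\right).
\]
That is, there are absolute constants $C,c>0$ such that, for large $n$, every strategy $S$ satisfies
\[
\E\tau_S\ge\tfrac12n\log n+c_\star n-Cn(\log n)^{-2/3},
\]
and an explicit strategy $\widehat S$ satisfies
\[
\E\tau_{\widehat S}\le\tfrac12n\log n+c_\star n-cn(\log n)^{-2/3}.
\]
\end{theorem}

\begin{remark}
We prove that $\log(A_k/k)=d+O(k^{-2/3})$ and that $c_\star\ge(1+\gamma-\log3)/2>0.23$. The only randomness used by $\widehat S$ is a clock independent of the samples. Fixing a favourable realization of the clock gives a deterministic strategy with the same bound.
\end{remark}

\subsection{The limit law}
Our estimates control the distribution function of the completion time, and so they also identify its fluctuations.

\begin{theorem}\label{thm:gumbel}
Fix $x\in\R$, and put $m_n:=\frac n2(\log n+d+x)$. Then
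\[
\sup_S\P(\tau_S\le m_n)\longrightarrow\exp(-e^{-x}).
\]
Moreover, every sequence of strategies $S^{(n)}$ with $\E\tau_{S^{(n)}}=v_n+o(n)$ satisfies
\[
\P(\tau_{S^{(n)}}\le m_n)\longrightarrow\exp(-e^{-x}).
\]
\end{theorem}

We do not know a closed form for $d$. We also leave open whether the coefficient of $n(\log n)^{-2/3}$ in Theorem~\ref{thm:main} converges.

\subsection{Related work}
To our knowledge, the bounds of \cite{JKM} are the best previous ones for this game. We take three ideas from that paper. The first is to give a run of $i$ empty cells the weight $i+1$, so that splitting the run cannot decrease a convex homogeneous potential. The second is to cut the array into independent pieces. The third is to fill a run from its two ends, which we do in the short final phase of our strategy. In \cite{JKM} the strategy never places a sample in the interior of a run. In our analysis such placements produce the left side of \eqref{eq:rec}.

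Theorem~\ref{thm:gumbel} is a controlled analogue of the Erd\H os--R\'enyi limit law for the coupon collector \cite{ER}. The game is also related to the online selection of increasing subsequences \cite{SS,AMS}. There, refined expansions have been obtained by comparing a Poissonized optimality equation with test functions; see Gnedin and Seksenbayev \cite{GS}. Our lower bound follows this general method. Altschuler, Dubroff and Tikhomirov \cite{ADT} use a splitting recursion and a potential to study the online embedding of a prescribed permutation. In their problem the order in which cells are filled is fixed, and the time needed is quadratic.

In analysing \eqref{eq:rec} we use an argument in the spirit of de Bruijn and Erd\H os \cite{dBE} on nearly subadditive sequences. We also use a discrete form of the doubling of variables from the theory of viscosity solutions \cite{CIL}. All the results we need are proved below.

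\subsection{Overview of the proof}
We first explain \eqref{eq:rec} heuristically. Scale the values to $[0,n+1]$, and let samples arrive at unit rate per unit length. Consider a run of $k-1$ empty cells whose interval of admissible values has length $L$. The best probability of failing to fill it within time $s$ should be about $A_ke^{-2t}$, where $t=sL/k$ is large.

As the deadline approaches, this quantity grows at relative rate $2t/s$. Under optimal play, the growth is cancelled by the expected gain from accepting samples. After multiplication by $s$, the gain from the two end cells is
\begin{equation}\label{eq:heur}
2t-(k-1)\left(1-\log\frac{A_k}{A_{k-1}}\right)+(k-1)\frac{A_{k-1}}{A_k}e^{-2t/(k-1)},
\end{equation}
and the gain from the other cells is the left side of \eqref{eq:rec}. Letting $t\to\infty$ gives the recursion. If $A_k\approx e^dk$, about $ne^{d-2s}$ runs remain unfinished at time $s$. This suggests both the constant $c_\star$ and the Gumbel law.

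In the actual game $t$ is of order $\log n$, so the last term of \eqref{eq:heur} helps the player once $k$ is of order $\log n$. In effect the recursion is stopped at that scale. Its rate of convergence $k^{-2/3}$ then produces the third term.

The first task is to prove this rate. The difficulty is that a sparse set of indices with unusually small $A_k$ might sustain itself through the recursion. We exclude this by comparing \eqref{eq:rec} at two nearby indices. For the lower bound, we perturb $A_ke^{-2t}$ so as to obtain a supermartingale under every strategy. For the upper bound, we round each sample to its proportional position and accept it if a similar potential does not increase. A second potential shows that this single rule serves all relevant deadlines.

\subsection{Organization}
Section~\ref{sec:rec} analyses the recursion. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two bounds in Theorem~\ref{thm:main}, and Section~\ref{sec:law} deduces Theorem~\ref{thm:gumbel}.

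\subsection{Notation}
Logarithms are natural, and $x_+:=\max\{x,0\}$. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We write $Y$ for a Gumbel variable, so that $\P(Y\le x)=\exp(-e^{-x})$ and $\E Y=\gamma$. We put
\[
\chi(x):=e^x-1-x.
\]
Note that $\chi(x)\ge c\min\{x^2,|x|\}$, and that $j\chi(x/j)$ is non-increasing in $j>0$ by convexity.

\section{The recursion}\label{sec:rec}

Put
\[
d_k:=\log(A_k/k),\qquad\Delta_{j,k}:=kd_k-jd_j-(k-j)d_{k-j}.
\]
The aim of this section is the following estimate.

\begin{proposition}\label{prop:rec}
There is a real number $d\ge1-\log3$ such that $d_k=d+O(k^{-2/3})$.
\end{proposition}

We begin by rewriting the integrals in \eqref{eq:rec}. For $k=j+l$ we have
\begin{equation}\label{eq:chi}
k-je^\xi-le^{\xi'}=-(j\xi+l\xi')-j\chi(\xi)-l\chi(\xi').
\end{equation}
Define
\[
I(j,l,\Delta):=\frac1{2k}\int_\R\left(\Delta-j\chi\Bigl(-\frac wj\Bigr)-l\chi\Bigl(\frac{w-\Delta}l\Bigr)\right)_+dw.
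\]
The substitution $w=2y-jp$ shows that, for all real $p$ and $q$,
\begin{equation}\label{eq:I}
\int_\R\left(1-\frac jke^{p-2y/j}-\frac lke^{q+2y/l}\right)_+dy=I(j,l,-jp-lq).
\end{equation}
By \eqref{eq:chi}, this integrand is at most $(-jp-lq)_+/k$. The recursion now reads
\begin{equation}\label{eq:G}
G_k:=\sum_{j=2}^{k-2}I(j,k-j,\Delta_{j,k})=(k-1)\left(1-\log\frac k{k-1}+d_{k-1}-d_k\right).
\end{equation}

\begin{lemma}\label{lem:I}
The function $I$ is symmetric in $j,l$, is non-decreasing in $\Delta$, and vanishes for $\Delta\le0$. The product $(j+l)I(j,l,\Delta)$ is non-decreasing in $j$ and $l$. If $j\le l$, $k=j+l$ and $0<\Delta\le Dk$, then
\[
I(j,l,\Delta)\asymp\frac{\Delta^{3/2}(j+\Delta)^{1/2}}k,\qquad
\partial_\Delta I(j,l,\Delta)\asymp\frac{I(j,l,\Delta)}\Delta,
\]
with constants depending only on $D$.
\end{lemma}

\begin{proof}
The first two sentences follow from the definition and \eqref{eq:I}. Taking $p=q=-\Delta/k$ in \eqref{eq:I} gives
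\[
I=\int_\R\Bigl(1-e^{-\Delta/k}\bigl(1+V(y)/k\bigr)\Bigr)_+dy,\qquad V(y):=j\chi(-2y/j)+l\chi(2y/l).
\]
Put $\omega:=\sqrt{\Delta(j+\Delta)}$. On the support of the integrand we have $V(y)\le C\Delta$, and hence $|y|\le C\omega$. Conversely, for $0\le y\le c\omega$,
\[
V(y)\le\min\{2y^2/j,2y\}+4y^2/l\le\Delta/2,
\]
so the integrand is at least $c\Delta/k$. It never exceeds $\Delta/k$, so $I\asymp\omega\Delta/k$. On its support, the $\Delta$-derivative of the integrand lies between $e^{-D}/k$ and $1/k$. Hence $\partial_\Delta I\asymp\omega/k$.
\end{proof}

\begin{lemma}\label{lem:bounded}
For all $k\ge3$, we have $1-\log3\le d_k\le C$.
\end{lemma}

\begin{proof}
We have $d_3=1-\log3$. If we substitute $A_4=4$ in \eqref{eq:rec}, the left side is at most $\operatorname{arcosh}2$, which is less than the right side $3(2-\log4)$. So $d_4>0>d_3$.

Suppose that $k\ge5$ is the first index after $3$ with $d_k<d_3$. Only $j=2$ and $j=k-2$ contribute to $G_k$, and $\Delta_{2,k}\le2(d_3-d_2)<2$. Since $\chi(x)\ge(|x|-1)_+$,
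\[
G_k\le\frac4k\int_\R(1-\chi(x))_+\,dx\le\frac{12}k<k-2.
\]
But $d_k<d_{k-1}$, so \eqref{eq:G} gives $G_k>k-2$. This proves the lower bound.

Call $k$ a record if $d_k=\max_{j\le k}d_j$. At a record, $G_k\le k$. If $k$ is large, some $j\in[k/3,2k/3]$ therefore has $I(j,k-j,\Delta_{j,k})\le C$. Lemma~\ref{lem:I} gives $\min\{\Delta_{j,k},k\}\le Ck^{1/3}$, and so $\Delta_{j,k}\le Ck^{1/3}$. Thus $d_k\le d_{k'}+Ck^{-2/3}$ for some record $k'\le2k/3$. When we iterate, the errors are bounded by a geometric series.
\end{proof}

From now on, put $d:=\limsup_kd_k$ and $g_k:=k(d_k-d)$. Then $\Delta_{j,k}=g_k-g_j-g_{k-j}=O(k)$, so Lemma~\ref{lem:I} applies with an absolute $D$. By \eqref{eq:G},
\begin{equation}\label{eq:Gg}
G_k=k-(g_k-g_{k-1})+O(1)\le Ck.
\end{equation}
We must show that $g_k=O(k^{1/3})$. We first show that $g$ cannot be very negative on a whole interval.

\begin{lemma}\label{lem:interval}
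Fix $\eps\in(0,1]$. The following hold for large $k$ and $K$.
\begin{enumerate}
\item Every set of at least $\eps k$ integers in $[2,k-2]$ contains some $j$ with $\Delta_{j,k}\le C_\eps k^{1/3}$.
\item Some integer $i\in[K,(1+\eps)K]$ satisfies $g_i\ge-C_\eps K^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), at least $\eps k/2$ members of the set have $\min\{j,k-j\}\ge\eps k/4$. One of these contributes at most $C/\eps$ to $G_k$, and Lemma~\ref{lem:I} gives the claim. Note that this $j$ satisfies $d_k\le\max\{d_j,d_{k-j}\}+C_\eps k^{-2/3}$.

For (2), let $\mu$ be the maximum of $d_i$ on $[K,(1+\eps)K]$, and put
\[
U_m:=[m(1+\eps/3)K,\ m(1+2\eps/3)K].
\]
For $k\in U_{m+1}$, at least $\eps K/4$ integers $j\in[K,(1+\eps)K]$ satisfy $k-j\in U_m$. Let $m_0:=\lceil4/\eps\rceil$. By (1) and induction, $d_k\le\mu+C_\eps K^{-2/3}$ on $U_m$ for all $m\le3m_0$.

Consecutive intervals $U_m$ overlap for $m\ge m_0$. So this bound holds on an interval $[K',3K']$ with $K'\ge K$. For $k>3K'$, part (1) gives $k'\in[k/3,2k/3]$ with $d_k\le d_{k'}+Ck^{-2/3}$. Iterating, we obtain $d\le\mu+C_\eps K^{-2/3}$, which proves (2).
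\end{proof}

The next two lemmas concern pairs $M,K$ for which
\begin{equation}\label{eq:H}
|g_j|\le Mj^{1/3}\qquad(2\le j\le K).
\end{equation}

\begin{lemma}\label{lem:low}
For each $\kappa\in(0,1]$ there is $M_0$ such that \eqref{eq:H} and $g_K\le-\kappa MK^{1/3}$ together imply $M\le M_0$.
\end{lemma}

\begin{proof}
In this proof $c,C$ depend only on $\kappa$. We choose $\alpha\le\kappa/4$ small, then $\eps$ small, and suppose that $M$ is large in terms of both. Put $B:=MK^{1/3}$. Since $|g_K|\le CK$, we have $B\le CK$, so $K$ is large too. Lemma~\ref{lem:interval}(1), applied to $[k/3,2k/3]$, gives $g_k\le3B$ for $K<k\le3K/2$.

Let $(k,k')$ maximize
\[
g_{k'}-g_k-\frac{\kappa B}{4K}k-\alpha B\log\left(1+\frac{k'-k}{\eps K}\right)
\qquad\text{over }2\le k\le K,\quad k\le k'\le3K/2.
\]
Taking $k=K$ and using Lemma~\ref{lem:interval}(2), we see that the maximum is at least $\kappa B/4$. Set
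\[
\zeta:=\frac{k'-k+\eps K}{\alpha K},\qquad Q:=\frac B{\zeta K}.
\]
Since $g_{k'}-g_k\le4B$, we have $\eps\le\zeta\le\eps e^{4/\alpha}/\alpha$. So $\zeta$ is as small as we wish. Since $g_{k'}-g_k\ge\kappa B/4$, hypothesis \eqref{eq:H} forces $k'\ge cK$, and hence $k\ge cK$. Comparison with the pairs $(k-j,k'-j)$ and $(k-j,k')$ gives, for $1\le j\le k-2$,
\begin{equation}\label{eq:double}
g_{k'}-g_{k'-j}\ge g_k-g_{k-j}+\frac{\kappa\zeta}4Qj,\qquad g_k-g_{k-j}\le Qj.
\end{equation}

Call $j\le k/2$ exceptional if $g_j<-2Qj$. We claim that such indices contribute little to $G_k$. Put $J:=\zeta^{3/2}K$, so that \eqref{eq:H} reads $|g_j|\le QJ^{2/3}j^{1/3}$. Exceptional indices therefore satisfy $j\le J$. Let $m$ maximize $g_m+Qm$ on $[2,9J]$. This expression is at least $6QJ$ at $\lceil8J\rceil$ and at most $4QJ$ on $[2,2J]$, so $m>2J$. For exceptional $j$, it follows that
\[
\Delta_{j,m}\ge-Qj-g_j\ge\tfrac13(Qj-g_j)\ge\tfrac13\Delta_{j,k}.
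\]
By Lemma~\ref{lem:I}, the exceptional indices and their reflections $k-j$ contribute at most $CmG_m\le C\zeta^3K^2$ to $kG_k$.

On the other hand, $Q\le C/\eps$, so \eqref{eq:Gg} and \eqref{eq:double} give $G_k\ge k/2$. Hence the non-exceptional $j\le k/2$ contribute at least $cK^2$ to $kG_k$. They satisfy $\Delta_{j,k}\le3Qj$, and so $\Delta_{j,k'}\ge(1+\kappa\zeta/12)\Delta_{j,k}$ by \eqref{eq:double}. Also $\Delta_{j,k'}\ge\Delta_{j,k}$ for every $j\le k/2$. Lemma~\ref{lem:I} now yields
\[
k'G_{k'}\ge kG_k+c\zeta K^2.
\]
But \eqref{eq:Gg} and \eqref{eq:double} with $j=1$ give $G_{k'}\le G_k+k'-k+O(1)$. Therefore
\[
k'G_{k'}\le kG_k+CK(k'-k+1)\le kG_k+C\alpha\zeta K^2.
\]
This is a contradiction when $\alpha$ is small.
\end{proof}

\begin{lemma}\label{lem:high}
There are $\kappa\in(0,1)$ and $M_1$ with the following property. If \eqref{eq:H} holds, $g_K=MK^{1/3}$ and $M\ge M_1$, then $g_j\le-\kappa MK^{1/3}$ for some $j\le K$.
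\end{lemma}

\begin{proof}
Put $\eta:=g_K/K=MK^{-2/3}$. Then $\eta\le C$, so $K$ is large when $M$ is. By \eqref{eq:H}, we have $g_K-g_{K-l}\ge\eta l/3$ for $0\le l\le K-2$. Suppose that $g_j>-\kappa\eta K$ for all $j\le K$.

We claim that for each $a\in(0,1/4]$ there is $\kappa_a\in(0,1)$ such that, if $\kappa\le\kappa_a$ and $K$ is large, then
\begin{equation}\label{eq:claim}
g_k>\kappa_a\eta K\qquad(aK\le k\le K/2).
\end{equation}
Suppose that this fails at $k$. Consider $j\le k/2$ with $\Delta_{j,k}>0$, and put $l=k-j$. Then $\Delta_{j,k}\le3\kappa_a\eta K$ and $g_l\le2\kappa_a\eta K$. If $\kappa_a$ is small, it follows that
\[
\Delta_{l,K}\ge\eta l/3-g_l\ge a\eta K/7.
\]
As $aK/2\le l\le K/2$, Lemma~\ref{lem:I} gives $I(j,l,\Delta_{j,k})\le C_a\kappa_a^{3/2}I(l,K-l,\Delta_{l,K})$. Summing, we get $G_k\le C_a\kappa_a^{3/2}K$. However, \eqref{eq:Gg} gives $G_k\ge aK-2\kappa_a\eta K-O(1)$. These bounds are incompatible for small $\kappa_a$, which proves the claim.

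Now fix a small $a$, and set
\[
a':=\tfrac12(\kappa_a/2)^3,\qquad\kappa:=\tfrac12\min\{\kappa_a,\kappa_{a'}\},\qquad\nu:=\kappa\eta.
\]
Let $m$ maximize $g_m-\nu m$ on $[2,2aK]$. By \eqref{eq:claim} we have $g_m\ge\kappa_a\eta K/2$, so \eqref{eq:H} gives $m\ge2a'K$. By maximality, $\Delta_{j,m}\ge\nu j-g_j$ for $2\le j\le a'K$.

Since $\limsup g_k/k=0$, there is a first $k>K/2$ with $g_k<\nu k$. By \eqref{eq:claim} for $a'$, we have $g_j\ge\nu j$ for all $a'K\le j<k$. Hence $\Delta_{j,k}\le\nu j-g_j$ for $j\le k/2$. This bound is nonpositive if $j\ge a'K$, and is at most $\Delta_{j,m}$ otherwise. Lemma~\ref{lem:I} gives
\[
kG_k\le CmG_m\le Ca^2K^2,
\]
with $C$ absolute. But $d_k<d_{k-1}$, so $G_k>k-2$. This is a contradiction for small $a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
If $|g_k|/k^{1/3}$ is unbounded, then \eqref{eq:H} holds with $|g_K|=MK^{1/3}$ and $M$ arbitrarily large. If $g_K<0$, this contradicts Lemma~\ref{lem:low}. If $g_K>0$, we get the same contradiction at the index $j$ supplied by Lemma~\ref{lem:high}. The lower bound on $d$ follows from Lemma~\ref{lem:bounded}.
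\end{proof}

We record some consequences for later use. By Proposition~\ref{prop:rec} and \eqref{eq:Gg},
\begin{equation}\label{eq:cons}
\Delta_{j,k}=O(k^{1/3}),\qquad G_k=k+O(k^{1/3}).
\end{equation}
By Lemma~\ref{lem:I}, each term of $G_k$ is $O(1)$, and a term with $\Delta_{j,k}\le c_0k^{1/3}$ is $O(c_0^{3/2})$. Hence there is an absolute $c_0>0$ such that, for large $k$, at least $c_0k$ indices $j$ satisfy
\[
c_0k\le j\le k/2,\qquad\Delta_{j,k}\ge c_0k^{1/3}.
\]
We call these indices \emph{good} for $k$.

\section{Lower bound}\label{sec:lower}

We first pass to continuous time. Put
\[
N:=n+1,\qquad T:=\tfrac12\log N.
\]
Multiply the samples by $N$, and let them arrive at the times of an independent Poisson process of rate $N$. They then form a Poisson process of unit intensity on $[0,N]\times[0,\infty)$. A strategy may consult the clock, since the clock is auxiliary randomness. Let $\sigma$ be the time at which the array is filled. Optional stopping for the compensated counting process gives
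\begin{equation}\label{eq:wald}
\E\tau=N\E\sigma,\qquad\text{and}\qquad\E(\tau-N\sigma)^2=\E\tau\quad\text{if }\E\tau<\infty.
\end{equation}

A \emph{block} is a maximal run of empty cells. It has \emph{type} $(k,L)$ if it has $k-1$ cells and its interval of admissible values has length $L$. We call $k$ its \emph{weight}. Suppose that a sample at distance $v$ from the left end of the interval is placed in the $j$th cell. The block is then replaced by blocks of types $(j,v)$ and $(k-j,L-v)$, where a block of weight $1$ is void. The move is an \emph{edge move} if $j\in\{1,k-1\}$, and an \emph{interior move} otherwise.

Choose a large absolute integer $k_0$, then $B$ large in terms of $k_0$. Let $K$ be any integer that is large in terms of both. Write $\bar k:=\min\{k,K\}$, and set
\[
a_k:=\begin{cases}d_k,&k\le K,\\ \inf_{j\ge K/B}d_j,&k>K,\end{cases}
\qquad
b_k:=\begin{cases}0,&k=2,\\ B(k/k_0)^3,&3\le k\le k_0,\\ B(\bar k/k_0)^{1/3},&k>k_0.\end{cases}
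\]
Our potential is defined by $\phi_1:=0$ and, for $k\ge2$,
\[
\phi_k(kt):=k\exp\bigl(r_k(t)-2t\bigr),\qquad r_k(t):=\max\{a_k-b_k/t,\,-4\},
\]
extended continuously to $t=0$. In particular, $\phi_2(x)=e^{-x}$.

Wherever $r_k>-4$, we have $b_k/t\le C_0$ for an absolute constant $C_0$. For $k\ge3$ and large $B$, this implies $b_k/t^2\le1$ and $t\ge2$. Thus every $r_k$ is $1$-Lipschitz. Every $\phi_k$ is convex, because $(2-b_k/t^2)^2\ge2b_k/t^3$ in this region and the derivative jumps upwards at the corner.

The following lemma bounds the rate at which any strategy can reduce the potential.

\begin{lemma}\label{lem:barrier}
For $k\ge3$ and every $t>0$ at which $r_k$ is differentiable,
\begin{equation}\label{eq:barrier}
\int_0^{kt}\max_{1\le j<k}\left(e^{\phi_k(kt)-\phi_j(x)-\phi_{k-j}(kt-x)}-1\right)_+dx\le\bigl(2t-tr_k'(t)\bigr)\phi_k(kt).
\end{equation}
\end{lemma}

\begin{proof}
With $l=k-j$, define the relative gain of a move and the total gain by
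\[
\Gamma_j(y):=1-\frac{\phi_j(jt+y)+\phi_l(lt-y)}{\phi_k(kt)},\qquad
\Sigma:=\int_0^{kt}\max_j\Gamma_j(x-jt)_+\,dx.
\]
Thus $\Sigma\le\sum_j\int_{-jt}^{lt}\Gamma_j(y)_+\,dy$, and by symmetry it suffices to study $j\le l$. For edge moves, where $l=k-1$, we use the identity
\begin{equation}\label{eq:edge}
2\int_{-t}^\infty\left(1-e^{(2y+2t-w)/l}\right)_+dy=w-l+le^{-w/l}=l\chi(-w/l)\qquad(w\ge0).
\end{equation}

Suppose first that $r_k(t)=-4$, so that $r_k'(t)=0$. Since every $r_i$ is at least $-4$, convexity gives $\Gamma_j\le0$ for interior moves. Also
\[
\Gamma_1(y)\le1-\frac lke^{2y/l}\le\frac{1+2t}k.
\]
Using this bound, and \eqref{eq:edge} with $w=2t+1$ and $l\ge2$, we get
\[
\Sigma\le\min\bigl\{t(1+2t),\ 2t-1+2e^{-t-1/2}\bigr\}\le2t-\min\{t/2,1/20\}.
\]
The last step follows by considering $t\le1/4$ and $t\ge1/4$ separately. The exponent in \eqref{eq:barrier} is at most $\delta:=e^{-4}(1+2t)e^{-2t}\le1$. So the left side is at most $(1+\delta)\Sigma\phi_k(kt)$. As $2t\delta\le\min\{t/2,1/20\}$, this proves \eqref{eq:barrier}.

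From now on suppose that $r_k(t)>-4$, and put $\theta:=tr_k'(t)=b_k/t$. Constants $c,C$ may depend on $k_0$, but not on $B$ or $K$. We have
\begin{equation}\label{eq:active}
1/t\le\theta\le C_0,\qquad\bar k^{1/3}\le Ct/B.
\end{equation}
In particular, $t$ is large. We will show that $\Sigma\le2t-\frac76\theta$.

\smallskip
\emph{Step 1: locating the useful moves.}
If $k>K$ and $j\ge K/B$, then $r_j,r_l\ge r_k$ everywhere. In that case $\Gamma_j\le0$, by the convexity of $\phi_k$. So for $k>K$ we may assume $j<K/B$, and we have $a_l\ge a_k$. In all cases $j\le\bar k/2$ and $l(a_k-a_l)\le C\bar k^{1/3}$, the latter by Proposition~\ref{prop:rec}.

For $j\ge2$, write $k\Gamma_j(y)=k-je^\xi-le^{\xi'}$, where $\xi=-2y/j+O(1)$ and
\[
l\xi'=2y+l\bigl(r_l(t-y/l)-r_k(t)\bigr)\ge2y-|y|-C\bar k^{1/3}.
\]
Here we used the Lipschitz bound and $b_l\le b_k$. Hence
\[
k\Gamma_j(y)\le j+C\bar k^{1/3}+|y|-2y-cje^{-2y/j}.
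\]
By \eqref{eq:active}, $\Gamma_j(y)>0$ therefore implies $|y|\le C(j+\bar k^{1/3})\le jt/100$. For $j=1$, the same inequality holds without its last term, and $\Gamma_1(y)>0$ implies $y\le t/100$. Consequently, wherever $\Gamma_j(y)>0$,
\begin{equation}\label{eq:freeze}
r_l(t-y/l)\ge a_l-\frac{b_l}t\Bigl(1+\frac j{99l}\Bigr),\qquad
r_j(t+y/j)\ge a_j-\frac{100b_j}{99t}\quad\text{if }j\ge2.
\end{equation}

\smallskip
\emph{Step 2: bounding each move.}
For an interior move we have $b_j\le2^{-1/3}b_k$ and $b_l\le b_k$. Since $1-2^{-1/3}-2/99>1/6$, equations \eqref{eq:I} and \eqref{eq:freeze} give
\begin{equation}\label{eq:interior}
\int\Gamma_j(y)_+\,dy\le I\bigl(j,l,\ ka_k-ja_j-la_l-j\theta/6\bigr).
\end{equation}
Here $ka_k-ja_j-la_l\le C\bar k^{1/3}$. For $k\le K$ this is \eqref{eq:cons}, and for $k>K$ the quantity is at most $j(d-d_j)$.

For an edge move, \eqref{eq:freeze} gives $\Gamma_1(y)_+\le(1-e^{(2y+2t-w)/l})_+$ for any
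\[
w\ge2t+l\log(k/l)+l(a_k-a_l)-\frac{l(b_k-b_l)-b_l/99}t.
\]
If $k\le k_0$, then $l(b_k-b_l)\ge l(1-(l/k)^3)b_k\ge\frac{38}{27}b_k$. By \eqref{eq:G}, we may therefore take
\[
w=\begin{cases}2t+l-G_k-\frac43\theta,&k\le k_0,\\ 2t+l-G_k+\theta,&k_0<k\le K,\\ 2t+1+\theta,&k>K.\end{cases}
\]
In each case $w=2t+O(\bar k^{1/3})$, so $t\le w\le3t$. These estimates, with the pointwise bound after \eqref{eq:I}, also show that $k\Gamma_j(y)\le Ct$ for every move.

\smallskip
\emph{Step 3: summation.}
If $k\le k_0$, the interior moves contribute at most $G_k$. Since $t$ is large, \eqref{eq:edge} and \eqref{eq:active} give
\[
\Sigma\le2t-\tfrac43\theta+ke^{-t/k}\le2t-\tfrac76\theta.
\]

Let $k_0<k\le K$. For good $j$, Lemma~\ref{lem:I} gives $\partial_\Delta I\asymp k^{-1/3}$ on $[\Delta_{j,k}/2,\Delta_{j,k}]$. So by \eqref{eq:interior}, there is an absolute $c_1\in(0,1)$ such that the interior moves contribute at most $G_k-2c_1k\min\{1,k^{2/3}\theta\}$. Suppose that also $k\le c_1t$. Since $k^{2/3}\theta=Bk_0^{-1/3}k/t$ and $B$ is large,
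\[
e^{-t/k}\le k/t\le c_1\min\{1,k^{2/3}\theta\}.
\]
As $k_0$ is large in terms of $c_1$ and $C_0$, we conclude that
\[
\Sigma\le2t+\theta-c_1k\min\{1,k^{2/3}\theta\}\le2t-2\theta.
\]

In the remaining case, $k>k_0$ and $k>\min\{K,c_1t\}$. Put $\mu:=\min\{\bar k,t\}$, so that $\bar k^{1/3}\le C\mu/B$. By \eqref{eq:edge}, the edge moves contribute at most $2t+C\mu/B-c\mu$. Each bound in \eqref{eq:interior} is $O(1)$, and it vanishes unless $j\le C\bar k^{1/3}/\theta\le Ct/B$. When $k>K$ we also have $j<K/B$. So the interior moves contribute at most $C\mu/B$. Since $\mu\ge B/C$, we again obtain $\Sigma\le2t-2\theta$.

Finally, the exponent in \eqref{eq:barrier} is $\phi_k(kt)\Gamma_j\le Cte^{-2t}$. So the left side is at most $(1+Cte^{-2t})\Sigma\phi_k(kt)$. This proves the lemma, because $Ct^2e^{-2t}\le1/(6t)\le\theta/6$.
\end{proof}

\begin{proposition}\label{prop:lower}
For large $n$, every strategy satisfies
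\[
\P(\sigma\le u)\le\exp\left(-Ne^{d-CT^{-2/3}-2u}\right)\qquad(u\ge T/2).
\]
\end{proposition}

\begin{proof}
Take $K=\lfloor T\rfloor$. Let $P_1:=1$, $P_2(x):=1-e^{-x}$, and $P_k:=e^{-\phi_k}$ for $k\ge3$. For $k\ge2$ and almost every $x$,
\[
\int_0^x\max_j\bigl(P_j(x')P_{k-j}(x-x')-P_k(x)\bigr)_+\,dx'\le xP_k'(x).
\]
This is an equality for $k=2$. For $k\ge3$ it follows from Lemma~\ref{lem:barrier}, since $P_2\le e^{-\phi_2}$.

At time $u-s$, consider the product of $P_k(Ls)$ over all blocks. Between moves, the factor of a block decreases at rate $LP_k'(Ls)$. By the display with $x=Ls$, moves in that block increase the factor at an expected rate of at most $LP_k'(Ls)$. Hence the product is a bounded nonnegative supermartingale. It equals $1$ once the array is full, so $\P(\sigma\le u)\le P_N(Nu)$. It remains to note that $r_N(u)\ge a_N-b_K/u\ge d-CT^{-2/3}$, by Proposition~\ref{prop:rec}.
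\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $Y_n:=T+\frac12(d-CT^{-2/3}+Y)$. The bound in Proposition~\ref{prop:lower} equals $\P(Y_n\le u)$. So $\sigma$ stochastically dominates
\begin{equation}\label{eq:dom}
\underline\sigma:=Y_n\mathbf 1\{Y_n>T/2\}.
\end{equation}
Since $\P(Y_n\le T/2)\le e^{-c\sqrt N}$, we have $\E\underline\sigma=T+c_\star+O(T^{-2/3})$. Now apply \eqref{eq:wald}. Replacing $N$ by $n$ changes the result by $O(\log n)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

We continue to work in continuous time. Fix a small absolute constant $\eps>0$, let $n$ be large, and set
\[
h:=\log T,\qquad s_*:=h^{3/2},\qquad b:=\lceil h^{3/4}\rceil.
\]
We measure time backwards from $T+h$, so that $s$ refers to the time $T+h-s$. Put
\[
\tA_1:=0,\qquad\tA_k:=A_k\exp\left(-\eps T^{-2/3}(1-T/k)_+\right)\quad(k\ge2).
\]
For $0\le z\le3h$, give a block of type $(k,L)$ the potential
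\[
\Phi_z:=\tA_ke^{-2(s-z)L/k}.
\]

The strategy $\widehat S$ first cuts the array into consecutive \emph{groups}, each with between $T^2$ and $3T^2$ cells. It assigns to the groups consecutive subintervals of $[0,N]$, of lengths equal to their numbers of cells. Each group starts as a single block and uses only samples from its own interval. Play has two phases.

\smallskip
\emph{Main phase, $s>s_*$.} Suppose that a sample falls in the interval of a block of type $(k,L)$, at distance $v$ from its left end. Let $j$ be the element of $\{1,\dots,k-1\}$ nearest to $kv/L$. Place the sample in the $j$th cell of the block if this does not increase the sum of the potentials $\Phi_0$. Otherwise discard it.

\smallskip
\emph{Final phase, $s\le s_*$.} At $s=s_*$, cut each block with at least $b$ cells into runs of between $b$ and $2b$ cells, and divide its interval in proportion. Each smaller block is a single run. In each run, use the following rule from \cite{JKM}. If $i$ cells remain and the admissible interval has length $L'$, accept a sample within $L'/(i+1)$ of either end of the interval, and put it in the empty cell at that end.

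\smallskip
All these moves preserve monotonicity, and the groups evolve independently. We first check that the main phase creates no very short intervals.

\begin{lemma}\label{lem:density}
Throughout the main phase, every block satisfies $L/k\ge1/2$.
\end{lemma}

\begin{proof}
For the weights that occur, $0\le\log\tA_k\le a$ with $a=O(h)$. Follow a line of descent, and consider
\[
\frac Lk+\frac{a-\log\tA_k}{2s}.
\]
Between moves this does not decrease, since $s$ decreases. At a move it does not decrease either, since a child has no larger potential $\Phi_0$ than its parent. It is initially at least $1-T^{-2}$. Hence $L/k\ge1-T^{-2}-a/(2s_*)\ge1/2$.
\end{proof}

The main phase is tuned to $z=0$. To control the other values of $z$, we use a second potential. For a large absolute integer $k_1$, put
\[
\beta_1=\beta_2:=0,\qquad\beta_k:=4^{-(k_1-k)_+}(1-k^{-2/3})\quad(k\ge3),\qquad\Psi_z:=\frac{\beta_k}s\Phi_z.
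\]
For a potential $F$, let $\cL F$ denote the expected rate of change of a block's contribution during the main phase. At a move, this contribution is replaced by the sum over the children. A block of weight $2$ accepts every sample in its interval, so it has $\cL\Phi_z=\cL\Psi_z=0$.

\begin{lemma}\label{lem:drift}
Consider a block of type $(k,L)$ with $k\ge3$ during the main phase. Put $t:=sL/k$ and $\Lambda:=\min\{k,tk^{1/3}\}$. For $0\le z\le3h$,
\[
\frac{s\cL\Phi_z}{\Phi_z}\le\frac{Ch}s\Lambda+Ck\mathbf 1\{t>2T\},\qquad
\frac{s\cL\Psi_z}{\Psi_z}\le-c\Lambda+Ck\mathbf 1\{t>2T\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:density}, $t\ge s_*/2\to\infty$. Put $\lambda:=1-z/s$, so that $0\le1-\lambda\le3h/s=o(1)$. For a sample offered to cell $j$, write $l=k-j$ and $y=sv-jt$, and set
\[
R_j(y):=\frac{\tA_j}{\tA_k}e^{-2y/j}+\frac{\tA_l}{\tA_k}e^{2y/l}.
\]
The rounding rule restricts $y$ to $[-t/2,t/2]$ for an interior move, and to $[-t,t/2]$ for $j=1$. The case $j=k-1$ is symmetric. Let $W_j$ be the part of this range on which $R_j(y)\le1$, that is, the set of accepted samples. Then
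\begin{equation}\label{eq:gen}
\frac{s\cL\Phi_z}{\Phi_z}=2t-\sum_{j=1}^{k-1}\int_{W_j}\bigl(1-R_j(\lambda y)\bigr)\,dy.
\end{equation}

Define $\widetilde d_k$, $\widetilde\Delta_{j,k}$ and the sum $\widetilde G_k$ as in Section~\ref{sec:rec}, with $\tA$ in place of $A$. Proposition~\ref{prop:rec} and the inequality $0\le(k-T)_+-(j-T)_+-(l-T)_+\le T$ give
\begin{equation}\label{eq:tilde}
i(\widetilde d_i-\widetilde d_k)=O(k^{1/3})\quad(2\le i\le k),\qquad
0\le\Delta_{j,k}-\widetilde\Delta_{j,k}\le\eps k^{1/3}\mathbf 1\{k>T\}.
\end{equation}
In particular, $R_j(0)\le1+Ck^{-2/3}$. By the convexity of $R_j$,
\begin{equation}\label{eq:convex}
1-R_j(\lambda y)\ge\lambda\bigl(1-R_j(y)\bigr)-C(1-\lambda)k^{-2/3}.
\end{equation}
For an interior move, \eqref{eq:chi} gives
\[
k\bigl(1-R_j(y)\bigr)=\widetilde\Delta_{j,k}-j\chi(\xi)-l\chi(\xi'),\qquad
j\xi=-2y+O(k^{1/3}),\quad l\xi'=2y+O(k^{1/3}).
\]
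So $R_j(y)\le1$ implies $|y|\le Ck^{2/3}$. Conversely, if $k$ is large, $j$ is good and $\eps\le c_0/2$, then
\begin{equation}\label{eq:good}
y\in W_j\quad\text{and}\quad1-R_j(y)\ge ck^{-2/3}\qquad\text{for }|y|\le c\min\{t,k^{2/3}\}.
\end{equation}

Suppose that $k>t^{5/4}$. Then $\Lambda\ge t^{5/4}$ and $\sum_j|W_j|\le Ck^{2/3}\Lambda$. By \eqref{eq:convex} and \eqref{eq:good}, the sum in \eqref{eq:gen} is at least $c\Lambda-C(1-\lambda)\Lambda\ge2t$. So $\cL\Phi_z\le0$.

Suppose instead that $k\le t^{5/4}$, so that $\Lambda=k$ and $k^{2/3}=o(t)$. The rounding rule then does not truncate any interior set $\{R_j\le1\}$. By \eqref{eq:convex}, the interior moves contribute at least $\widetilde G_k-C(1-\lambda)k$ to the sum.

Put $l=k-1$ and $y_*:=\frac l2\log(\tA_k/\tA_l)=O(k^{1/3})$. Then $W_1=[-t,y_*]$, and the two edge moves contribute
\[
2\int_{-t}^{y_*}\left(1-e^{2(\lambda y-y_*)/l}\right)dy\ge2t+2y_*-l+le^{-2(t+y_*)/l}-C(1-\lambda)k.
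\]
Therefore
\[
\frac{s\cL\Phi_z}{\Phi_z}\le\bigl(l-2y_*-\widetilde G_k\bigr)-le^{-2(t+y_*)/l}+C(1-\lambda)k.
\]
If $k\le T$, the first bracket vanishes by \eqref{eq:rec}. If $k>T$, it is at most $C\eps k+Ck^{1/3}$. This follows from \eqref{eq:cons}, \eqref{eq:tilde} and the bound $\partial_\Delta I\le Ck^{-1/3}$ from Lemma~\ref{lem:I}. If also $t\le2T$, then $le^{-2(t+y_*)/l}\ge e^{-5}k$, which exceeds the bracket when $\eps$ is small. This proves the first estimate.

For the second estimate, we have
\[
\frac{s\cL\Psi_z}{\Psi_z}=1+\frac{s\cL\Phi_z}{\Phi_z}-X,\qquad
X:=2\sum_{j=2}^{k-1}\Bigl(1-\frac{\beta_j}{\beta_k}\Bigr)\int_{W_j}\frac{\tA_j}{\tA_k}e^{-2\lambda y/j}\,dy.
\]
The factor $2$ accounts for the right children. All terms of $X$ are nonnegative.

Let $k>k_1$, and let $j$ be good. Then $1-\beta_j/\beta_k\ge j^{-2/3}-k^{-2/3}\ge k^{-2/3}/2$, and the integrand is at least $c$ on the interval in \eqref{eq:good}. So $X\ge c\Lambda$, with $c$ independent of $k_1$. Since $\Lambda\ge\min\{k_1,t\}$, a large $k_1$ ensures $1-X\le-c\Lambda/2$.

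If $k\le k_1$, then $\beta_{k-1}\le\beta_k/4$. The term $j=k-1$ alone gives $X\ge\frac34(k-1)-o(1)\ge\frac32-o(1)$. In both cases $1-X\le-c\Lambda$. The second estimate now follows from the first, because $h/s=o(1)$.
\end{proof}

We next show that the two potentials together pay for the final phase. Put
\[
Z:=2s_*/b,\qquad H:=hs_*b^{2b}.
\]
Note that $Z=o(h)$ and $He^{2Z}=T^{o(1)}$. For a fixed group and $0\le z\le2h$, let $\Xi_z$ be the sum of $\Phi_z+H\Psi_{z+Z}$ over its blocks.

\begin{lemma}\label{lem:final}
Condition on the state at $s=s_*$, and evaluate $\Xi_z$ there. For $0\le z\le2h$, the group is unfinished at time $T+h-z$ with probability at most $\Xi_z$. For $x\ge0$, it is unfinished at time $T+h+x$ with probability at most $e^{-x/2}\Xi_0$.
\end{lemma}

\begin{proof}
Consider a block of type $(k,L)$, and put $\rho:=L/k$. In each of its runs, the ratio $L'/(i+1)$ is initially at least $(1-1/b)\rho$. An accepted sample removes one cell and at most $L'/(i+1)$ of the length, so the ratio never decreases. Thus an unfinished run accepts samples at rate at least $2(1-1/b)\rho$.

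A Poisson variable $\Pi$ of mean $\mu$ satisfies $\P(\Pi<2b)\le b^{2b}\E b^{-\Pi}=b^{2b}e^{-(1-1/b)\mu}$. Hence the block is unfinished after a further time $u$ with probability at most
\[
kb^{2b}\exp\bigl(-2\rho(1-2/b)u\bigr).
\]
For $k\ge3$ and $u=s_*-z$, this is at most $H\Psi_{z+Z}$, since $\beta_k\tA_k\ge ck$. For $k=2$, the probability is exactly $e^{-2\rho u}$, which is $\Phi_z$ when $u=s_*-z$. A union bound gives the first claim. The second follows in the same way with $u=s_*+x$, because $2\rho(1-2/b)\ge1/2$.
\end{proof}

\begin{proposition}\label{prop:upper}
For large $n$, the strategy $\widehat S$ satisfies
\[
\P(\sigma\le u)\ge\exp\left(-Ne^{d-\frac\eps2T^{-2/3}-2u}\right)\qquad(|u-T|\le h),
\]
and $\P(\sigma>T+h+x)\le CT^{-2}e^{-x/2}$ for all $x\ge0$.
\end{proposition}

\begin{proof}
Write $u=T+h-z$. Since $\Phi_{z+Z}\ge\Phi_z$ and $H/h\to\infty$, Lemma~\ref{lem:drift} shows that blocks with $t\le2T$ make a nonpositive contribution to the drift of $\Xi_z$. A block with $t>2T$ has $\Phi_{z+Z}\le Cke^{-3T}$. So the expected increase of $\Xi_z$ over the whole main phase is at most $T^{O(1)}e^{-3T}$.

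A group starts with type $(k,k-1)$, where $k\asymp T^2$. By Proposition~\ref{prop:rec}, at time zero
\[
\Phi_z=k\exp\bigl(d-\eps T^{-2/3}-2u+O(1/T)\bigr),\qquad H\Psi_{z+Z}\le T^{-1+o(1)}\Phi_z.
\]
By Lemma~\ref{lem:final}, the probability $q$ that the group is unfinished at time $u$ therefore satisfies
\[
q\le k\exp\bigl(d-\eps T^{-2/3}-2u+T^{-1+o(1)}\bigr).
\]
In particular, $q\le T^{O(1)}/N$. The initial weights sum to $N(1+O(T^{-2}))$. The first assertion follows from the independence of the groups and the inequality $1-q\ge e^{-q-q^2}$ for $q\le1/2$. The second follows from the second part of Lemma~\ref{lem:final} and a union bound, since $Ne^{-2(T+h)}=T^{-2}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Integrating the tail bounds in Proposition~\ref{prop:upper} gives
\[
\E\sigma\le\E\max\left\{T-h,\ T+\tfrac12\bigl(d-\tfrac\eps2T^{-2/3}+Y\bigr)\right\}+O(T^{-2})
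=T+c_\star-\frac\eps4T^{-2/3}+O(T^{-2}).
\]
Here we used the doubly exponential lower tail of $Y$. The result follows from \eqref{eq:wald}.
\end{proof}

\section{The limit law}\label{sec:law}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
Consider a sequence of strategies with $\E\tau=v_n+o(n)$. By Theorem~\ref{thm:main} and \eqref{eq:wald}, $\E\sigma=T+c_\star+o(1)$. Couple $\sigma$ with the variable $\underline\sigma$ of \eqref{eq:dom} so that $\sigma\ge\underline\sigma$. Then
\[
\E|\sigma-\underline\sigma|=\E\sigma-\E\underline\sigma\longrightarrow0.
\]
Hence $2\sigma-\log N-d$ converges in distribution to $Y$. By \eqref{eq:wald},
\[
\E(\tau/N-\sigma)^2=O\left(\frac{\log n}n\right).
\]
So $2\tau/n-\log n-d$ has the same limit. This proves the second assertion, and also the lower bound in the first.

Finally, fix $\delta>0$. With probability tending to one, the $\lfloor m_n\rfloor$th sample arrives by time $T+(d+x+\delta)/2$. Proposition~\ref{prop:lower} therefore gives, uniformly over all strategies,
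\[
\P(\tau_S\le m_n)\le\exp(-e^{-x-\delta})+o(1).
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
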